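# A short proof that the Frobenius property does not descend along strong gradings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dăscălescu, Năstăsescu and Năstăsescu constructed a symmetric strongly graded algebra whose identity component is not Frobenius. We show that their algebra is the ring of $3\times3$ matrices over the dual numbers. In this form their theorem follows from three short observations in linear algebra. We also give short proofs of their associativity theorem for the dual bimodule and of their computation of the Picard and automorphism groups of the identity component.

## 1. Introduction

Throughout, $K$ is an arbitrary field and algebras are unital and finite-dimensional over $K$. Automorphisms are $K$-linear, and $K$ acts centrally on bimodules. The dual $R^*=\operatorname{Hom}_K(R,K)$ of an algebra $R$ is a bimodule via $(rfs)(x)=f(sxr)$.

The algebra $R$ is *Frobenius* if $R\cong R^*$ as left modules. Equivalently, there is a linear form $\ell$ on $R$ whose kernel contains no nonzero left ideal, that is, such that $(a,b)\mapsto\ell(ab)$ is nondegenerate. It is *symmetric* if $\ell$ can be chosen with $\ell(ab)=\ell(ba)$. A group grading $A=\bigoplus_g A_g$ is *strong* if $A_gA_h=A_{gh}$ for all $g,h$.

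The main question of [DNN1] is whether the identity component of a strongly graded Frobenius (or symmetric) algebra must be Frobenius (or symmetric). Their main result answers both versions negatively.

**Theorem 1** ([DNN1, Corollary 7.7]). *Over every field there is an $18$-dimensional symmetric, strongly $\mathbb Z/2$-graded algebra whose identity component is not Frobenius. This component is Nakayama's $9$-dimensional algebra $\mathcal R$.*

The algebra $\mathcal R$ comes from [Na]. In the presentation used in [DNN1], it has basis $E,X_i,Y_i,F_{ij}$ with $i,j\in\{1,2\}$, and the nonzero products of basis elements are
$$E^2=E,\quad F_{ij}F_{jk}=F_{ik},\quad EX_i=X_i,\quad X_iF_{ij}=X_j,\quad F_{ij}Y_j=Y_i,\quad Y_iE=Y_i .$$

### The known proof

The proof in [DNN1] has four steps.

1. It shows that Morita equivalence preserves the dual bimodule, and computes the Nakayama automorphism of a basic algebra of $\mathcal R$. This yields an isomorphism $\varphi:\mathcal R^*\otimes_{\mathcal R}\mathcal R^*\to\mathcal R$. A computation of $\varphi$ from multiplication tables is also sketched.
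2. It shows that such isomorphisms are associative, first for Frobenius algebras and then in general by transport along a Morita equivalence.
3. It forms the semitrivial extension $\mathcal R\rtimes_\varphi\mathcal R^*$ and proves that it is symmetric.
4. It uses Nakayama's result that $\mathcal R$ is not Frobenius.

The sequel [DNN2] extends steps 2 and 3 to higher tensor powers, using the same Morita reduction. I know of no other proof of Theorem 1.

### What is new

Section 2 is a complete proof of Theorem 1. It needs none of these four steps. It uses no tensor products, Morita theory or Nakayama automorphisms, and it quotes no theorem.

The later sections are not needed for Theorem 1. They show that the more general results proved along the original route also have short proofs.

* Section 3 proves the associativity theorem for all algebras and all tensor powers ([DNN1, Proposition B] and [DNN2, Theorem B]), without reducing to the Frobenius case. The obstruction is a central element $z$ that satisfies both $z^n=1$ and $z^{n+1}=1$.
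* Section 4 proves that every algebra $\mathcal R\rtimes_\varphi\mathcal R^*$ is isomorphic to our matrix algebra, which appears to be new. It also recovers Theorems B and C of [DNN1].

Theorem A of [DNN1] is a separate result about Hopf algebras. It plays no part in Theorem 1 and is not treated here.

## 2. Proof of Theorem 1

Let $A=M_3\big(K[t]/(t^2)\big)$, with matrix units $E_{ij}$. Declare $t,E_{12},E_{13},E_{21},E_{31}$ odd and the other matrix units even. This is a standard grading of a matrix ring (see [NvO]): the degree of $t^kE_{ij}$ is $k+d_i-d_j \bmod 2$, where $d=(0,1,1)$. Its components are
$$
A_0=\begin{pmatrix}K&Kt&Kt\\ Kt&K&K\\ Kt&K&K\end{pmatrix},\qquad
A_1=\begin{pmatrix}Kt&K&K\\ K&Kt&Kt\\ K&Kt&Kt\end{pmatrix}.
$$
The basis $E=E_{11}$, $X_i=tE_{1,i+1}$, $Y_i=tE_{i+1,1}$, $F_{ij}=E_{i+1,j+1}$ identifies $A_0$ with $\mathcal R$.

**The grading is strong.** The ideal $A_1A_1$ of $A_0$ contains
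$$E_{12}E_{21}+E_{21}E_{12}+E_{31}E_{13}=1. \tag{1}$$

**$A$ is symmetric.** For $a,b\in M_3(K)$ put $\tau(a+tb)=\operatorname{tr}b$. Then
$$\tau\big((a+tb)(a'+tb')\big)=\operatorname{tr}(ab')+\operatorname{tr}(ba').$$
This form is symmetric and nondegenerate because the trace form of $M_3(K)$ is.

**$A_0$ is not Frobenius.** Consider the plane $X=KtE_{12}+KtE_{13}\subset A_0$. Since $t^2=0$, we have $rx=r_{11}x$ for all $r\in A_0$ and $x\in X$, where $r_{11}\in K$. So every line in $X$ is a left ideal of $A_0$. Every linear form on $A_0$ vanishes on some line in $X$, so its kernel contains a nonzero left ideal. $\qquad\blacksquare$

**Remark.** The same proof works for every nontrivial finite group $G$. Choose $g\ne1$ in $G$, put $m=|G|+1$, and list the elements of $G$ with one repetition as $g_1=1$, $g_2=g_3=g$, $g_4,\dots,g_m$. Grade $A=M_m(K[t]/(t^2))$ by
$$\deg(t^kE_{ij})=g_ig^kg_j^{-1}\qquad(k=0,1).$$
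The form $\tau$ again makes $A$ symmetric. Given $h\in G$ and $i$, choose $j$ with $g_ig_j^{-1}=h$. Then $E_{ii}=E_{ij}E_{ji}\in A_hA_{h^{-1}}$. So $1\in A_hA_{h^{-1}}$ for all $h$, and the grading is strong. The identity component contains $X$, and its elements $r$ satisfy $r_{11}\in K$ and $r_{i1}\in Kt$ for $i\neq1$. Hence $rx=r_{11}x$ for $x\in X$, and this component is not Frobenius.

## 3. Associativity for an arbitrary algebra

Let $R$ be any algebra and put $M=R^*$. Tensor products are over $R$. Given a bimodule map $\psi:M^{\otimes n}\to R$ with $n\ge2$, write $[f_1,\dots,f_n]=\psi(f_1\otimes\dots\otimes f_n)$. The map $\psi$ is *associative* if
$$[f_0,\dots,f_{n-1}]\,f_n=f_0\,[f_1,\dots,f_n]\qquad\text{for all }f_0,\dots,f_n\in M.$$

**Theorem 2** ([DNN1] for $n=2$; [DNN2]). *Every bimodule isomorphism $\psi:(R^*)^{\otimes n}\to R$ is associative.*

*Proof.* If $c\in R$ is central, then $cf=fc$ for all $f\in M$. So central elements can be moved freely through tensors and brackets. The bimodule endomorphisms of $R$ are the multiplications by central elements. By transposition, the same is true of $M$.

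Both $\psi\otimes1$ and $1\otimes\psi$ are bimodule isomorphisms $M^{\otimes(n+1)}\to M$. They differ by an automorphism of $M$, so there is a central $z\in R$ with
$$[f_0,\dots,f_{n-1}]\,f_n=z\,f_0\,[f_1,\dots,f_n]\qquad\text{for all }f_i\in M. \tag{2}$$

*Rotating gives $z^{n+1}=1$.* Put $T(f_0,\dots,f_n)=f_n([f_0,\dots,f_{n-1}])$. Evaluating (2) at $1\in R$ gives
$$T(f_0,\dots,f_n)=T(f_1,\dots,f_n,zf_0).$$
Applying this $n+1$ times, we get
$$f_n([f_0,\dots,f_{n-1}])=T(zf_0,\dots,zf_n)=f_n\big(z^{n+1}[f_0,\dots,f_{n-1}]\big).$$
Since $f_n$ is arbitrary and the brackets span $R$, it follows that $z^{n+1}=1$.

*Sliding gives $z^n=1$.* For $0\le i\le n$ let
$$S_i=1^{\otimes i}\otimes\psi\otimes1^{\otimes(n-i)}:M^{\otimes2n}\to M^{\otimes n}.$$
By (2), $S_i=zS_{i+1}$ for $i<n$, so $S_0=z^nS_n$. But $\psi S_0$ and $\psi S_n$ both send $u\otimes v$ to $\psi(u)\psi(v)$, for $u,v\in M^{\otimes n}$. Taking $u=v=\psi^{-1}(1)$ gives $z^n=1$.

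Therefore $z=1$. $\qquad\blacksquare$

When such an isomorphism $\psi$ exists, every bimodule map $M^{\otimes n}\to R$ is a central multiple of $\psi$, and so is associative too. This is the full statement of [DNN2, Theorem B].

The sliding step is the familiar cocycle condition on an associativity obstruction. A comparison of two consecutive exponents also occurs in the Frobenius case of [DNN2], where it is applied to powers of the Nakayama automorphism.

Now let $n=2$ and let $\psi$ be any associative bimodule map. The *semitrivial extension* $R\rtimes_\psi R^*$ is the $\mathbb Z/2$-graded algebra $R\oplus R^*$ with product
$$(r,f)(s,g)=(rs+[f,g],\ rg+fs).$$
The associative law for three odd elements is the associativity of $\psi$. The other cases hold because $R^*$ is a bimodule and $\psi$ is a bimodule map.

**Corollary 3** ([DNN1, Propositions A and 7.6]). *If $\psi$ is associative, then $R\rtimes_\psi R^*$ is symmetric. In particular, every bimodule isomorphism $\psi:R^*\otimes_RR^*\to R$ gives a symmetric, strongly $\mathbb Z/2$-graded algebra with identity component $R$.*

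*Proof.* We use the same form as [DNN1]. For $\ell(r,f)=f(1)$ we have
$$\ell\big((r,f)(s,g)\big)=g(r)+f(s),$$
which is symmetric and nondegenerate. An isomorphism $\psi$ is associative by Theorem 2, and its surjectivity says that the grading is strong. $\qquad\blacksquare$

## 4. Bimodules and automorphisms of Nakayama's algebra

We return to $\mathcal R=A_0\subset A=M_3(K[t]/(t^2))$. For a bimodule $B$ and an automorphism $\alpha$, write $B_\alpha$ and ${}_\alpha B$ for $B$ with its right or left action twisted by $\alpha$.

The Picard group $\operatorname{Pic}(R)$ is the group of isomorphism classes of invertible $R$-bimodules under $\otimes_R$. In part (b) below we use the Krull–Schmidt theorem and one textbook fact [Ba, Chapter II, §5]:

> For any algebra $R$, the map $\alpha\mapsto[R_\alpha]$ embeds $\operatorname{Out}(R)$ in $\operatorname{Pic}(R)$. Its image consists of the classes of invertible bimodules that are isomorphic to $R$ as left modules.

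**Theorem 4.**

(a) *There is a bimodule isomorphism $\varphi:\mathcal R^*\otimes_{\mathcal R}\mathcal R^*\to\mathcal R$. For every such $\varphi$, the graded algebra $\mathcal R\rtimes_\varphi\mathcal R^*$ is isomorphic to $A$.*

(b) ([DNN1, Theorem B]) *The class $[\mathcal R^*]$ has order $2$. Every invertible $\mathcal R$-bimodule is isomorphic to some $\mathcal R_\alpha$ or $(\mathcal R^*)_\alpha$, and $\operatorname{Pic}(\mathcal R)\cong\operatorname{Out}(\mathcal R)\times\mathbb Z/2$.*

(c) ([DNN1, Theorem C]) *We have $\operatorname{Aut}(\mathcal R)\cong(M_{1,2}(K)\times M_{2,1}(K))\rtimes(K^\times\times GL_2(K))$, where $(\lambda,P)$ acts by $(x,y)\mapsto(\lambda xP^{-1},Py)$. Moreover $\operatorname{Out}(\mathcal R)\cong K^\times$.*

*Proof of (a).* The form $\tau$ vanishes on $A_0$, which contains $A_0A_0$ and $A_1A_1$. By nondegeneracy it pairs $A_1$ perfectly with $A_0$. Since $\tau(rasx)=\tau(asxr)$, the map $a\mapsto\tau(a\,\cdot)|_{A_0}$ is a bimodule isomorphism $A_1\to\mathcal R^*$. We identify these two bimodules.

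By Dade's standard argument (see [NvO]), multiplication $\mu:A_1\otimes_{\mathcal R}A_1\to\mathcal R$ is bijective. Indeed, write (1) as $\sum u_iv_i=1$ with $u_i,v_i\in A_1$. Then $\mu$ is onto, and it is injective because
$$a\otimes b=\sum u_i(v_ia)\otimes b=\sum u_i\otimes v_i\,\mu(a\otimes b).$$
By construction, $\mathcal R\rtimes_\mu\mathcal R^*=A$.

Any other isomorphism is $\varphi=c\mu$ for a central unit $c$ of $\mathcal R$. Commuting with $E_{11}$, $tE_{12}$ and $tE_{13}$ forces $c\in K^\times$. So $\mathcal R\rtimes_\varphi\mathcal R^*$ is the space $A$ with every product of two odd elements multiplied by $c$. For this product, $t$ is still odd, central and of square zero. After replacing $E_{12},E_{13}$ by $c^{-1}E_{12},c^{-1}E_{13}$, the $E_{ij}$ again multiply as matrix units, with unchanged degrees. They and their products with $t$ form a basis, which gives a graded isomorphism with $A$.

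*Proof of (b).* As a left module, $\mathcal R\cong U\oplus V^2$, where $U=\mathcal RE_{11}$ and $V=\mathcal RE_{22}\cong\mathcal RE_{33}$. Both $U$ and $V$ are indecomposable, since $E_{ii}\mathcal RE_{ii}\cong K$. They are not isomorphic, since $t^2=0$ makes every composite $U\to V\to U$ vanish.

For an invertible bimodule $B$, the equivalence $B\otimes_{\mathcal R}-$ permutes the isomorphism classes of the two indecomposable projectives $U$ and $V$. This defines a homomorphism
$$\pi:\operatorname{Pic}(\mathcal R)\to\mathbb Z/2 .$$
As a left module, $B\cong B\otimes_{\mathcal R}\mathcal R$ is isomorphic to $U\oplus V^2$ if $\pi[B]=0$, and to $V\oplus U^2$ otherwise. Hence $\ker\pi=\operatorname{Out}(\mathcal R)$.

By (a), $[\mathcal R^*]^2=1$. Since $\mathcal R$ is not Frobenius, $[\mathcal R^*]\notin\ker\pi$. So $[\mathcal R^*]$ has order $2$, and the two cosets of $\ker\pi$ consist of the classes $[\mathcal R_\alpha]$ and $[\mathcal R^*][\mathcal R_\alpha]=[(\mathcal R^*)_\alpha]$.

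Finally, $f\mapsto f\circ\alpha^{-1}$ is a bimodule isomorphism $\mathcal R^*\to{}_\alpha(\mathcal R^*)_\alpha$. The target has class $[\mathcal R_\alpha]^{-1}[\mathcal R^*][\mathcal R_\alpha]$. So $[\mathcal R^*]$ commutes with $\operatorname{Out}(\mathcal R)$, and the product is direct.

*Proof of (c).* Write elements of $\mathcal R$ in block form as
$$\begin{pmatrix}a&tx\\ ty&m\end{pmatrix},\qquad a\in K,\ \ x\in M_{1,2}(K),\ \ y\in M_{2,1}(K),\ \ m\in M_2(K).$$
The off-diagonal blocks form an ideal $J$ with $J^2=0$ and $\mathcal R/J\cong K\times M_2(K)$, so $J$ is the radical. The two simple factors are not isomorphic, so every automorphism sends $E=E_{11}$ into $E+J$.

For $j\in J$, conjugation by $1+j$ sends $E$ to $E+jE-Ej$. The map $j\mapsto jE-Ej$ is the bijection $(x,y)\mapsto(-x,y)$ of $J$. So the group $1+J\cong(J,+)$ acts simply transitively on $E+J$ by conjugation. It therefore embeds in $\operatorname{Aut}(\mathcal R)$, with normal image because automorphisms preserve $J$, and
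$$\operatorname{Aut}(\mathcal R)=(1+J)\rtimes H,$$
where $H$ is the stabilizer of $E$.

An element $\alpha\in H$ preserves the four blocks. It fixes $a$, and acts by $y\mapsto Py$ and $x\mapsto xQ$ for some $P,Q\in GL_2(K)$. Compatibility with the product $my$ forces $\alpha(m)=PmP^{-1}$. Compatibility with $xm$ then says that $QP$ commutes with every $m$, so $QP$ is a scalar $\lambda\in K^\times$. Thus $\alpha$ is
$$\alpha_{\lambda,P}:(a,x,y,m)\mapsto(a,\ \lambda xP^{-1},\ Py,\ PmP^{-1}).$$
Conversely, each $\alpha_{\lambda,P}$ is an automorphism, since $J^2=0$. So $(\lambda,P)\mapsto\alpha_{\lambda,P}$ is a group isomorphism $K^\times\times GL_2(K)\to H$, with the stated action on $J$.

The units of $\mathcal R$ are the nonzero scalar multiples of the elements $(1+j)\operatorname{diag}(1,P)$, and conjugation by $\operatorname{diag}(1,P)$ is $\alpha_{1,P}$. Hence the inner automorphisms form the subgroup $(1+J)\rtimes(\{1\}\times GL_2(K))$, and $\operatorname{Out}(\mathcal R)\cong K^\times$. $\qquad\blacksquare$
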